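\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Real}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\Nt}{\tilde{N}}
\newcommand{\At}{\tilde{A}}
\newcommand{\Vt}{\tilde{V}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\qt}{\tilde{q}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of the Fubini theorem for rough integration}}
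\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $Y$ be a two-parameter path jointly controlled by rough paths $X$ and $\Xt$
of arbitrary regularity. Cass and Pei constructed the joint integral of $Y$ over
a rectangle, bounded it by the mixed variation of the remainders of $Y$, and
proved that
\[
  \int_{[s,t]\times[u,v]} Y_{r,r'}\,d(X_r,\Xt_{r'})
  =\int_s^t\!\int_u^v Y_{r,r'}\,d\Xt_{r'}\,dX_r
  =\int_u^v\!\int_s^t Y_{r,r'}\,dX_r\,d\Xt_{r'} .
\]
We give a short, self-contained proof of all three statements. Each discrete
integral is written as a double series over dyadic scales, whose terms decay
geometrically by H\"older's inequality. Summing the series gives the maximal
inequality, and passing to the limit term by term gives the integral. The
constants are explicit. Continuity and finite variation suffice in place of
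bounds by controls.
\end{abstract}

\section*{Introduction}

Integration against an irregular path in one time variable is well understood
through the work of Young \cite{You36}, Lyons \cite{Lyo98} and Gubinelli
\cite{Gub04,Gub10}. In two variables, Chouk and Gubinelli \cite{CG14} developed
a theory of rough sheets. Gerasimovi\v{c}s and Hairer \cite{GH19} introduced
jointly controlled paths and exchanged the order of two rough integrals, for
$2\le p<3$ and smoothly approximable integrands.

Cass and Pei \cite{CP21} removed both restrictions. They define a joint integral
as the limit of discrete integrals over grids, estimate it by mixed variation,
and identify it with the two iterated integrals. Their theorem has since been
used to study two-parameter rough differential equations \cite{CCIT26}. The
proof adapts Towghi's maximal inequality \cite{Tow02,FV11}. Points are deleted
from the grid one at a time, in two nested procedures. The choice of point
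depends on the integrand, and is made using an auxiliary exponent, a pigeonhole
argument over tensor levels and the inequality of arithmetic and geometric
means. Convergence then needs a further comparison of grids with their
refinements.

Here we replace these steps by one identity. Since the integrator is a product,
the points of each partition can be sorted into dyadic scales by looking at the
corresponding driver alone. This gives an expansion of one-parameter sums that
is \emph{linear} in the summand, so it can be applied in each variable in turn.
For a fixed pair of scales, the remainders that occur sit on cells of a single
grid, and mixed variation bounds them directly. Moreover the expansion has the
same index set for every grid, and each term converges as the mesh tends to
zero. The existence of the integral is thus a case of dominated convergence. We
use neither the sewing lemma nor any result of \cite{CP21}.

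Several ingredients have precedents. Telescoping over dyadic scales is the
method of Feyel and de La Pradelle \cite{FdLP06}, and the use of a double series
over scales for two-parameter Stieltjes integrals goes back to Young
\cite{You38}. The closest relative of our expansion is the dyadic allocation
lemma of Yaskov \cite{Yas18} and L\^e \cite[Lemma 2.14]{Le20}, adapted to
controls in \cite{Le23}. Lemma~\ref{lem:dyadic} is a variant of it obtained by
rounding down, which makes the individual terms converge. Treating $Y$ as a
single field of bilinear maps follows \cite{CCIT26}. One can also approach
double integrals by applying a one-parameter estimate twice, as in
\cite[Theorem 12]{FV07}, or by a multiparameter sewing lemma
\cite{CG14,Har18,BHK23}. Those methods assume bounds by controls or H\"older
bounds, and return estimates of the same kind. The estimate of \cite{CP21} is in
terms of variation over grids, which in general does not define a control
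\cite{FV11}.

Section~1 contains the definitions and the algebra, for two different drivers
from the start. Section~2 proves the expansion and the maximal inequality, and
Section~3 deduces the existence of the joint integral and the Fubini theorem.
Section~4 checks that these results contain Theorems 2.9, 3.1, 3.2, 4.6 and 4.7
of \cite{CP21}, numbered as in the arXiv version of June 2021. We do not revisit
the stability estimates or the signature kernel example of that paper.

\section{Jointly controlled paths and their remainders}

Fix $s<t$, $u<v$ and a Banach space $U$. The letters $a\le r\le b$ denote times
in $[s,t]$, and primed letters denote times in $[u,v]$. A partition $\D$ is a
finite subset of an interval containing both endpoints. Its mesh is $|\D|$, and
$[a,b]\in\D$ means that $a<b$ are consecutive points of $\D$. We write
$\sum_\D\Xi=\sum_{[a,b]\in\D}\Xi(a,b)$, and likewise for sums over a grid
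$\D\times\D'$.

\begin{definition}[Variation and mixed variation]
Let $q,\qt\ge1$. For a function $F_{a,b}$ on pairs of times in an interval $I$,
put $[F]_{q;I}=\sup_\D(\sum_\D|F|^q)^{1/q}$. We omit $I$ when it is $[s,t]$ or
$[u,v]$. For a function $G_{a,b;a',b'}$ put
\[
  [G]^{(1)}_{q,\qt}=\sup_{\D,\D'}
   \Big(\sum_{\D'}\Big(\sum_{\D}|G|^q\Big)^{\qt/q}\Big)^{1/\qt},
  \qquad
  [G]^{(2)}_{q,\qt}=\sup_{\D,\D'}
   \Big(\sum_{\D}\Big(\sum_{\D'}|G|^{\qt}\Big)^{q/\qt}\Big)^{1/q},
\]
where $\D$ and $\D'$ partition $[s,t]$ and $[u,v]$. Let $[G]_{q,\qt}$ be the
smaller of the two.
\end{definition}

Let $V$ be a Banach space whose tensor powers satisfy
$|\xi\otimes\zeta|\le|\xi||\zeta|$. Let $p\ge1$, $N=\lfloor p\rfloor-1$ and
$p_j=p/(j+1)\ge1$ for $0\le j\le N$. Let $X=(1,X^1,\dots,X^{N+1})$ be a
$p$-rough path over $[s,t]$. All we use is that $X$ is continuous, that
$[X^{j+1}]_{p_j}<\infty$, and that $X_{a,a}=1$ and
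$X_{a,b}=X_{a,r}\otimes X_{r,b}$ in the truncated tensor algebra. In particular
$X$ need not be geometric. Set
\[
  A=\bigoplus_{j=0}^N V^{\otimes(j+1)},\qquad x_{a,b}=X_{a,b}-1\in A,
\]
and let $X_{a,b}$ act on $A$ by truncated left multiplication. Chen's identity
becomes
\begin{equation}\label{eq:chen}
  x_{a,b}=x_{a,r}+X_{a,r}\,x_{r,b}.
\end{equation}
Let $\Xt$ be a $\pt$-rough path over $[u,v]$ in a space $\Vt$. Objects attached
to it carry a tilde, and its levels are indexed by $0\le k\le\Nt$.

For a bounded bilinear map $B:A\times\At\to U$, let $B^{j,k}$ be its restriction
to $V^{\otimes(j+1)}\times\Vt^{\otimes(k+1)}$. Write $BX_{a,b}$ for
$B(X_{a,b}\,\cdot\,,\cdot)$ and $B\Xt_{a',b'}$ for
$B(\cdot,\Xt_{a',b'}\,\cdot\,)$. These two operations commute. Linear and
bilinear maps carry the operator norm.

\begin{definition}[Remainders]
Let $Y$ be a function from $[s,t]\times[u,v]$ to the bounded bilinear maps
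$A\times\At\to U$. Its first and second order remainders are
\begin{gather*}
  R_{a,b;a'}=Y_{b,a'}-Y_{a,a'}X_{a,b},\qquad
  \Rt_{a;a',b'}=Y_{a,b'}-Y_{a,a'}\Xt_{a',b'},\\
  \Rbf_{a,b;a',b'}=R_{a,b;b'}-R_{a,b;a'}\Xt_{a',b'}
                  =\Rt_{b;a',b'}-\Rt_{a;a',b'}X_{a,b}.
\end{gather*}
Both expressions for $\Rbf$ expand to the same four terms. Note that $R$ and
$\Rbf$ vanish if $a=b$, and that $\Rt$ and $\Rbf$ vanish if $a'=b'$.
\end{definition}

Fix exponents $q_j,\qt_k\ge1$ such that
\[
  \theta:=\min_j\Big(\frac1{p_j}+\frac1{q_j}\Big)>1,\qquad
  \tilde\theta:=\min_k\Big(\frac1{\pt_k}+\frac1{\qt_k}\Big)>1 .
\]
The usual choice is $q_j=p/(\lfloor p\rfloor-j)$. We express joint
controlledness as follows.

\begin{condition}\label{cond:var}
For all $j,k$ and all $r\in[s,t]$, $r'\in[u,v]$, the variations
$[R^{j,k}_{\cdot,\cdot;r'}]_{q_j}$, $[\Rt^{j,k}_{r;\cdot,\cdot}]_{\qt_k}$ and
$[\Rbf^{j,k}]_{q_j,\qt_k}$ are finite.
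\end{condition}

The discrete integral of $Y$ over a grid is $\sum_{\D\times\D'}\Omega$, where
\[
  \Omega(a,b;a',b')=Y_{a,a'}(x_{a,b},\xt_{a',b'}).
\]
For a function $\Xi$ of two times let
$\partial\Xi(a,r,b)=\Xi(a,r)+\Xi(r,b)-\Xi(a,b)$. We write $\partial_1$ and
$\partial_2$ for this operation on the first and second pair of arguments of
$\Omega$. The following identities are those of \cite[Lemma 2.3]{CP21}.

\begin{lemma}\label{lem:alg}
We have
\begin{align*}
  \partial_1\Omega(a,r,b;a',b')&=R_{a,r;a'}(x_{r,b},\xt_{a',b'}),\\
  \partial_2\Omega(a,b;a',r',b')&=\Rt_{a;a',r'}(x_{a,b},\xt_{r',b'}),\\
  \partial_2\partial_1\Omega(a,r,b;a',r',b')
     &=\Rbf_{a,r;a',r'}(x_{r,b},\xt_{r',b'}).
\end{align*}
\end{lemma}

\begin{proof}
If $\Xi(a,b)=F_a(x_{a,b})$ with $F_a$ linear, then \eqref{eq:chen} gives
$\partial\Xi(a,r,b)=(F_r-F_aX_{a,r})(x_{r,b})$. The first identity is the case
$F_a=Y_{a,a'}(\cdot,\xt_{a',b'})$. The same formula for $\Xt$, applied to
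$F_{a'}=Y_{a,a'}(x_{a,b},\cdot)$ and to $F_{a'}=R_{a,r;a'}(x_{r,b},\cdot)$,
gives the other two.
\end{proof}

\section{A dyadic expansion and the maximal inequality}

We measure time in $[s,t]$ by a clock adapted to $X$. Put
$w_j(r)=[X^{j+1}]_{p_j;[s,r]}^{p_j}$ and, with $0/0=0$,
\[
  c(r)=\frac1{N+2}\Big(\frac{r-s}{t-s}+\sum_{j=0}^N\frac{w_j(r)}{w_j(t)}\Big).
\]
Appending $[r,b]$ to a partition of $[s,r]$ shows that
$|X^{j+1}_{r,b}|^{p_j}\le w_j(b)-w_j(r)$. Hence $c$ is strictly increasing, with
$c(s)=0$ and $c(t)\le1$, and since $p_j\ge1$,
\begin{equation}\label{eq:clock}
  |X^{j+1}_{r,b}|\le(N+2)\,[X^{j+1}]_{p_j}\,\big(c(b)-c(r)\big)^{1/p_j}.
\end{equation}
We shall not need $c$ to be continuous.

Given a partition $\D$ of $[s,t]$, round each $\tau\in[0,1]$ down to $\D$ by
setting
\[
  \phi_\D(\tau)=\max\{r\in\D:\ c(r)\le\tau\}.
\]
This function is nondecreasing, with $\phi_\D(0)=s$ and $\phi_\D(1)=t$. For
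$m\ge0$ and $0\le i<2^m$, round the endpoints and midpoint of a dyadic interval:
\[
  (a_{m,i},\,r_{m,i},\,b_{m,i})=
  \Big(\phi_\D\big(i2^{-m}\big),\ \phi_\D\big((i+\tfrac12)2^{-m}\big),\
       \phi_\D\big((i+1)2^{-m}\big)\Big).
\]
For fixed $m$ the intervals $[a_{m,i},r_{m,i}]$ have disjoint interiors, so the
nondegenerate ones belong to a common partition of $[s,t]$.

\begin{lemma}[Dyadic expansion]\label{lem:dyadic}
These points have the following properties.
\begin{enumerate}
\item[(i)] If $\Xi$ takes values in a vector space and $\Xi(a,a)=0$ for all $a$,
then
\[
  \sum_\D\Xi=\Xi(s,t)+\sum_{m\ge0}\ \sum_{0\le i<2^m}
     \partial\Xi(a_{m,i},r_{m,i},b_{m,i}),
\]
and only finitely many terms are nonzero.
\item[(ii)] If $a_{m,i}<r_{m,i}$, then
$|X^{j+1}_{r_{m,i},b_{m,i}}|\le(N+2)\,2^{-m/p_j}[X^{j+1}]_{p_j}$ for every $j$.
\item[(iii)] For each $\tau$, the point $\phi_\D(\tau)$ converges as $|\D|\to0$.
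\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S_m=\sum_i\Xi(a_{m,i},b_{m,i})$. Then $S_0=\Xi(s,t)$ and
$S_{m+1}-S_m=\sum_i\partial\Xi(a_{m,i},r_{m,i},b_{m,i})$. For large $m$, each
interval $[c(a),c(b))$ with $[a,b]\in\D$ contains a multiple of $2^{-m}$, so
every point of $\D$ occurs among the $\phi_\D(i2^{-m})$, $0\le i\le 2^m$. Then
$a_{m,i}$ and $b_{m,i}$ are equal or consecutive in $\D$, and $r_{m,i}$ is one
of them. So for large $m$ we have $S_m=\sum_\D\Xi$, and all terms of scale $m$
vanish.

(ii) If $r_{m,i}>a_{m,i}$, the maximality of $a_{m,i}$ forces
$c(r_{m,i})>i2^{-m}$. Also $c(b_{m,i})\le(i+1)2^{-m}$. Now apply
\eqref{eq:clock}.

(iii) Let $r_*=\sup\{r\in[s,t]:c(r)\le\tau\}$, so that $\phi_\D(\tau)\le r_*$.
Either $\phi_\D(\tau)=t$, or the next point $b$ of $\D$ has $c(b)>\tau$ and hence
$b\ge r_*$. In both cases $r_*-\phi_\D(\tau)\le|\D|$.
\end{proof}

The same construction for $\Xt$ and a partition $\D'$ of $[u,v]$ gives triples
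$(a'_{n,l},r'_{n,l},b'_{n,l})$, for $n\ge0$ and $0\le l<2^n$. Suppressing the
indices $(m,i)$ and $(n,l)$ on these points, define
\begin{gather*}
  P_m=\sum_i\partial_1\Omega(a,r,b;u,v),\qquad
  \tilde P_n=\sum_l\partial_2\Omega(s,t;a',r',b'),\\
  Q_{m,n}=\sum_{i,l}\partial_2\partial_1\Omega(a,r,b;a',r',b').
\end{gather*}
We bound these sums by three quantities that do not depend on the grid:
\begin{align*}
  \eta&=\sum_{j,k}[X^{j+1}]_{p_j}\,|\Xt^{k+1}_{u,v}|\,
          [R^{j,k}_{\cdot,\cdot;u}]_{q_j},\\
  \tilde\eta&=\sum_{j,k}|X^{j+1}_{s,t}|\,[\Xt^{k+1}]_{\pt_k}\,
          [\Rt^{j,k}_{s;\cdot,\cdot}]_{\qt_k},\\
  \Vbf&=\sum_{j,k}[X^{j+1}]_{p_j}\,[\Xt^{k+1}]_{\pt_k}\,
          [\Rbf^{j,k}]_{q_j,\qt_k}.
\end{align*}

\begin{lemma}\label{lem:series}
Under Condition~\ref{cond:var}, every grid satisfies
\begin{equation}\label{eq:series}
  \sum_{\D\times\D'}\Omega
  =\Omega(s,t;u,v)+\sum_{m\ge0}P_m+\sum_{n\ge0}\tilde P_n+\sum_{m,n\ge0}Q_{m,n},
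\end{equation}
and, with $\lambda=2^{1-\theta}<1$ and $\tilde\lambda=2^{1-\tilde\theta}<1$,
\begin{equation}\label{eq:decay}
\begin{gathered}
  |P_m|\le(N+2)\lambda^m\eta,\qquad
  |\tilde P_n|\le(\Nt+2)\tilde\lambda^n\tilde\eta,\\
  |Q_{m,n}|\le(N+2)(\Nt+2)\lambda^m\tilde\lambda^n\,\Vbf .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dyadic}(i) to the sum over $\D$. Then apply it to the sums
of $\Omega(s,t;\cdot,\cdot)$ and $\partial_1\Omega(a,r,b;\cdot,\cdot)$ over
$\D'$. This gives \eqref{eq:series}.

By Lemma~\ref{lem:alg},
\[
  |Q_{m,n}|\le\sum_{j,k}\sum_{i,l}
     |\Rbf^{j,k}_{a,r;a',r'}|\,|X^{j+1}_{r,b}|\,|\Xt^{k+1}_{r',b'}| .
\]
Only terms with $a<r$ and $a'<r'$ contribute. For these,
Lemma~\ref{lem:dyadic}(ii) bounds the product of the last two factors by
\[
  (N+2)(\Nt+2)\,2^{-m/p_j}\,2^{-n/\pt_k}\,[X^{j+1}]_{p_j}[\Xt^{k+1}]_{\pt_k}.
\]
The rectangles $[a,r]\times[a',r']$ are cells of a single grid. H\"older's
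inequality over the $2^m$ values of $i$ and the $2^n$ values of $l$, in either
order, therefore gives
\[
  \sum_{i,l}|\Rbf^{j,k}_{a,r;a',r'}|
  \le2^{m(1-1/q_j)}\,2^{n(1-1/\qt_k)}\,[\Rbf^{j,k}]_{q_j,\qt_k}.
\]
Since $2^{1-1/p_j-1/q_j}\le\lambda$ and
$2^{1-1/\pt_k-1/\qt_k}\le\tilde\lambda$, the bound on $Q_{m,n}$ follows. In the
same way,
\begin{align*}
  |P_m|&\le\sum_{j,k}|\Xt^{k+1}_{u,v}|\sum_i|R^{j,k}_{a,r;u}|\,|X^{j+1}_{r,b}|\\
  &\le(N+2)\sum_{j,k}|\Xt^{k+1}_{u,v}|\;2^{m(1-1/q_j)}
      [R^{j,k}_{\cdot,\cdot;u}]_{q_j}\;2^{-m/p_j}[X^{j+1}]_{p_j}
   \le(N+2)\lambda^m\eta .
\end{align*}
Exchanging the two variables gives the bound on $\tilde P_n$.
\end{proof}

\begin{theorem}[Maximal inequality]\label{thm:max}
Assume Condition~\ref{cond:var}, and put $\kappa=(N+2)/(1-\lambda)$ and
$\tilde\kappa=(\Nt+2)/(1-\tilde\lambda)$. Then for every grid
\begin{equation}\label{eq:max}
  \Big|\sum_{\D\times\D'}\Omega-\Omega(s,t;u,v)\Big|
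  \le\kappa\,\eta+\tilde\kappa\,\tilde\eta+\kappa\tilde\kappa\,\Vbf .
\end{equation}
\end{theorem}

\begin{proof}
Insert \eqref{eq:decay} in \eqref{eq:series} and sum the geometric series.
\end{proof}

\begin{remark}
The proof depends on the product form of the integrator, which provides one
clock for each variable. It does not reprove Towghi's inequality for a general
two-parameter integrator.
\end{remark}

\section{The joint integral and the rough Fubini theorem}

The expansion \eqref{eq:series} also gives convergence.

\begin{theorem}[Existence of the joint integral]\label{thm:exist}
Let $Y$ be continuous and satisfy Condition~\ref{cond:var}. Then the limit
\[
  I=\int_{[s,t]\times[u,v]}Y_{r,r'}\,d(X_r,\Xt_{r'})
  :=\lim_{|\D|,|\D'|\to0}\ \sum_{\D\times\D'}\Omega
\]
exists, and
$|I-\Omega(s,t;u,v)|\le\kappa\eta+\tilde\kappa\tilde\eta+\kappa\tilde\kappa\Vbf$.
\end{theorem}

\begin{proof}
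Each of $P_m$, $\tilde P_n$ and $Q_{m,n}$ is a fixed finite linear combination
of values of the continuous function $\Omega$, taken at points that converge by
Lemma~\ref{lem:dyadic}(iii). So each term of \eqref{eq:series} converges as
$|\D|,|\D'|\to0$. The bounds \eqref{eq:decay} are summable and independent of
the grid, so the whole series converges to a limit by dominated convergence.
The estimate follows from \eqref{eq:max}.
\end{proof}

For $F:[s,t]\to\Hom(A,U)$, the one-parameter rough integral is defined by
\[
  \int_s^tF_r\,dX_r=\lim_{|\D|\to0}\sum_{[a,b]\in\D}F_a(x_{a,b})
\]
whenever the limit exists, and similarly for $\Xt$. The standard existence
result is a special case of Theorem~\ref{thm:exist}.

\begin{corollary}\label{cor:one}
Let $F$ be continuous, and let $\rho^j_{a,b}$ be the restriction of
$F_b-F_aX_{a,b}$ to $V^{\otimes(j+1)}$. If $[\rho^j]_{q_j}<\infty$ for all $j$,
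then the integral exists and
\[
  \Big|\int_s^tF_r\,dX_r-F_s(x_{s,t})\Big|
  \le\kappa\sum_j[X^{j+1}]_{p_j}[\rho^j]_{q_j}.
\]
\end{corollary}

\begin{proof}
Take $\Vt=\Real$, $[u,v]=[0,1]$, $\Xt_{a',b'}=(1,b'-a')$, $\pt=\qt_0=1$ and
$Y_{r,r'}(\xi,\zeta)=\zeta F_r(\xi)$. Then $R^{j,0}=\rho^j$, both $\Rt$ and
$\Rbf$ vanish, and $\sum_{\D\times\D'}\Omega=\sum_{[a,b]\in\D}F_a(x_{a,b})$.
\end{proof}

\begin{theorem}[Rough Fubini theorem]\label{thm:fubini}
Under the hypotheses of Theorem~\ref{thm:exist}, the integrals
\[
  Z_r=\int_u^vY_{r,r'}\,d\Xt_{r'}\in\Hom(A,U),\qquad
  \tilde Z_{r'}=\int_s^tY_{r,r'}\,dX_r\in\Hom(\At,U)
\]
exist for all $r$ and $r'$. Their integrals exist as well, and
\[
  \int_s^tZ_r\,dX_r
  =\int_{[s,t]\times[u,v]}Y_{r,r'}\,d(X_r,\Xt_{r'})
  =\int_u^v\tilde Z_{r'}\,d\Xt_{r'} .
\]
\end{theorem}

\begin{proof}
Regard $Y_{r,\cdot}$ as a path in $\Hom(\At,\Hom(A,U))$. Its remainder is
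$\Rt_{r;\cdot,\cdot}$, so $Z_r$ exists by Corollary~\ref{cor:one} applied to
$\Xt$. For each fixed $\D$ it follows that
\[
  \sum_{[a,b]\in\D}Z_a(x_{a,b})=\lim_{|\D'|\to0}\sum_{\D\times\D'}\Omega .
\]
Given $\epsilon>0$, Theorem~\ref{thm:exist} provides $h>0$ such that
$|\sum_{\D\times\D'}\Omega-I|\le\epsilon$ whenever $|\D|,|\D'|<h$. Letting
$|\D'|\to0$, we find that $|\sum_{[a,b]\in\D}Z_a(x_{a,b})-I|\le\epsilon$
whenever $|\D|<h$. Thus $\int_s^tZ_r\,dX_r$ exists and equals $I$. The
statements about $\tilde Z$ follow by exchanging the two variables.
\end{proof}

\section{Paths with controlled remainders}

It remains to match our statements with those of Cass and Pei. Their integrand
consists of two families $Y^{(1;j,k)}$ and $Y^{(2;k,j)}$ of Gubinelli
derivatives. For $\xi\in V^{\otimes j}$, $\zeta\in\Vt^{\otimes k}$, $e\in V$ and
$f\in\Vt$, set
\[
  Y_{r,r'}(\xi\otimes e,\zeta\otimes f)=Y^{(1;j,k)}_{r,r'}(\zeta)(\xi)(e,f).
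\]
Their symmetry condition says that the second family defines the same $Y$. On
$V^{\otimes(j+1)}$ the operator $X_{a,b}$ is left multiplication by
$\sum_{l=0}^{N-j}X^l_{a,b}$. Hence our $R^{j,k}$, $\Rt^{j,k}$ and $\Rbf^{j,k}$
are their $R^{(2;k,j)}$, $R^{(1;j,k)}$ and $\Rbf^{(1;j,k)}$, and $\Omega$ is
their $\Omega^Y$. The hypotheses of their maximal inequalities include
Condition~\ref{cond:var}. Their existence and Fubini theorems assume the
following. Recall that a control is a continuous superadditive function
$\omega(a,b)\ge0$ vanishing on the diagonal.

\begin{condition}\label{cond:control}
There are controls $\omega,\tilde\omega$ and a constant $M$ such that, for all
indices and times,
\begin{gather*}
  |R^{j,k}_{a,b;a'}|\le M\omega(a,b)^{1/q_j},\qquad
  |\Rt^{j,k}_{a;a',b'}|\le M\tilde\omega(a',b')^{1/\qt_k},\\
  |\Rbf^{j,k}_{a,b;a',b'}|\le M\omega(a,b)^{1/q_j}\tilde\omega(a',b')^{1/\qt_k}.
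\end{gather*}
\end{condition}

\begin{corollary}
Under Condition~\ref{cond:control}, Theorems~\ref{thm:max}, \ref{thm:exist} and
\ref{thm:fubini} apply. Moreover $Z$ is controlled by $X$, in the sense that the
restriction of $Z_b-Z_aX_{a,b}$ to $V^{\otimes(j+1)}$ has norm at most a
constant times $\omega(a,b)^{1/q_j}$. The same holds for $\tilde Z$ and $\Xt$.
\end{corollary}

\begin{proof}
Condition~\ref{cond:var} follows from superadditivity. The identities
$Y_{s,r'}=\Rt_{s;u,r'}+Y_{s,u}\Xt_{u,r'}$ and
$Y_{r,r'}=R_{s,r;r'}+Y_{s,r'}X_{s,r}$ show that $Y$ is bounded. Therefore
\[
  Y_{b,a'}-Y_{a,a'}=R_{a,b;a'}+Y_{a,a'}(X_{a,b}-1)
\]
tends to zero uniformly as $b-a\to0$. The same is true in the second variable,
so $Y$ is continuous and the three theorems apply.

By linearity, $Z_b-Z_aX_{a,b}=\int_u^vR_{a,b;r'}\,d\Xt_{r'}$, and the remainder
of this integrand is $\Rbf_{a,b;\cdot,\cdot}$. Restrict the first argument to
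$V^{\otimes(j+1)}$ and apply Corollary~\ref{cor:one} to $\Xt$. This bounds the
integral by
\[
  M\omega(a,b)^{1/q_j}\sum_k\Big(|\Xt^{k+1}_{u,v}|
   +\tilde\kappa\,[\Xt^{k+1}]_{\pt_k}\,\tilde\omega(u,v)^{1/\qt_k}\Big).
\]
The claim for $\tilde Z$ is symmetric.
\end{proof}

Finally we compare the estimates. With $\theta_*=\min(\theta,\tilde\theta)$ and
$\alpha\in(1/\theta_*,1)$, the bound in \cite{CP21}, for both the discrete and
the joint integral, is
\[
  C\Big(\min\big(\Vbf^{(1)},\Vbf^{(2)}\big)+\eta^{(1)}+\eta^{(2)}\Big),
\]
with $C$ depending on $p,\pt,\alpha,\theta_*$. Here $\eta^{(1)}$ and
$\eta^{(2)}$ are the $\ell^\alpha$ quasi-norms of the summands of $\eta$ and
$\tilde\eta$, and
\[
  \Vbf^{(i)}=\max_{j,k}\,[X^{j+1}]_{p_j}[\Xt^{k+1}]_{\pt_k}
     [\Rbf^{j,k}]^{(i)}_{q_j,\qt_k}.
\]
Since $\alpha<1$, we have $\eta\le\eta^{(1)}$ and $\tilde\eta\le\eta^{(2)}$.
Also $\Vbf\le\lfloor p\rfloor\lfloor\pt\rfloor\min(\Vbf^{(1)},\Vbf^{(2)})$.
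Theorems~\ref{thm:max} and \ref{thm:exist} therefore give this bound for every
$\alpha$, with
\[
  C=\frac{\lfloor p\rfloor(\lfloor p\rfloor+1)\,
          \lfloor\pt\rfloor(\lfloor\pt\rfloor+1)}{(1-2^{1-\theta_*})^2}.
\]
The statements for a single driver are the case in which $X$ and $\Xt$ are
restrictions of the same rough path.

\end{document}
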